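\documentclass{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\renewcommand{\algorithmicrequire}{\textbf{Input}}
\renewcommand{\algorithmicensure}{\textbf{Output}}
\let\leq\leqslant
\let\geq\geqslant
\newcommand{\Reals}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Planar graph metrics in the plane with optimal distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Given a connected unweighted planar graph with $n$ vertices, we show
  that its shortest-path metric can be embedded in the Euclidean plane
  with distortion $O(n^{2/3})$. This matches the lower bound of Bateni,
  Demaine, Hajiaghayi, and Moharrami, and improves on the bound $O(n)$
  that holds for all metrics. For planar graphs with arbitrary positive
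  edge lengths we show that the worst-case distortion is
  $\Theta(n/\log n)$.
\end{abstract}

\section{Preliminaries and introduction}

A connected graph $G=(V,E)$ with positive edge lengths defines a metric
on $V$: the distance $d_G(u,v)$ is the length of a shortest path from
$u$ to $v$. The graph is \emph{unweighted} if all lengths are~$1$.
Anyone who draws a network, or assigns coordinates to its nodes, would
like distances in the plane to reflect this metric. A map
$f\colon V\to\Reals^2$ is \emph{non-contracting} if
$\|f(u)-f(v)\|\geq d_G(u,v)$ for all $u,v\in V$, and the
\emph{distortion} of such a map is
\[
\max_{u\neq v}\frac{\|f(u)-f(v)\|}{d_G(u,v)}.
\]
By the triangle inequality, the maximum is attained on an edge. We write
$c(G)$ for the infimum of the distortion over all non-contracting maps
to the Euclidean plane. Only the vertices are mapped, so the segments
that represent the edges may cross.

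Matou\v{s}ek~\cite{m90} proved that every $n$-point metric can be
embedded with distortion $O(n)$, even in a line, and that this cannot be
improved in the plane. The obstruction is a finely subdivided non-planar
graph. It is therefore natural to ask what happens when $G$ is planar.
For targets of unrestricted dimension planarity is known to help: the
distortion is $O(\sqrt{\log n})$ in Euclidean space~\cite{r99}, and a
recent preprint shows that it is bounded in $L_1$~\cite{o26}. For the
plane, the question is to determine
\[
\delta(n):=\max\{c(G) \mid G \text{ is a connected unweighted planar
graph with $n$ vertices}\}.
\]
We write $\delta_{\mathrm{w}}(n)$ for the corresponding supremum over
planar graphs with arbitrary positive edge lengths.

Babilon et al.~\cite{bmmv03} showed that the worst-case distortion of
unweighted trees is $\Theta(\sqrt n)$, and asked whether the same holds
for planar graphs. Bateni et al.~\cite{bdhm07} extended the upper bound
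to outerplanar graphs, but answered the question in the negative by
proving $\delta(n)=\Omega(n^{2/3})$. They also showed that distortion
$\Omega(n)$ can be necessary if crossings are forbidden. This left both
$\delta(n)$ and $\delta_{\mathrm{w}}(n)$ between $\Omega(n^{2/3})$ and
$O(n)$. To our knowledge, no sublinear upper bound has been proved for
either.

\paragraph{Our results.}
We determine both functions up to a constant factor:
\[
\delta(n)=\Theta(n^{2/3})
\qquad\text{and}\qquad
\delta_{\mathrm{w}}(n)=\Theta(n/\log n).
\]
We first give the lower bound for weighted graphs, which is a short
variation on the topological arguments of~\cite{m90,bdhm07}. We then
prove our main result, the upper bound $O(n^{2/3})$. The upper bound for
weighted graphs follows by applying the same construction to one range
of edge lengths at a time.

Our starting point is an idea that Aronov et al.~\cite{a08} used to build
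spanners with few edges. They cut a spanning tree into subtrees. Inside
a subtree, the trivial bound, linear in its size, is good enough. Between
subtrees, one has a planar graph that is much smaller than the input. We
cut a tree in this manner three times, in Lemmas~\ref{lem:hubs},
\ref{lem:decomp}, and~\ref{lem:pack}.

The exponent arises as follows. Let $\ell=n^{1/3}$ and $D=\ell^2$, and
divide the plane into cells of side~$D$. We reduce the graph to a planar
graph with $O(\ell)$ nodes, and draw it on $O(\ell)\times O(\ell)$
cells. If each edge may be stretched by a factor $O(D)$, then a path
with $\ell$ edges can traverse this whole drawing. Thus we only have to
respect the reduced graph up to an error of~$\ell$. On the other hand,
all vertices within distance $\ell$ of a connected set of $O(D)$ vertices
fit, without contraction, in $O(1)$ cells.

Several other ingredients are borrowed. We use the decomposition theorem
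of Klein, Plotkin, and Rao~\cite{kpr93} and the tree decomposition of
planar graphs of small radius given by Eppstein~\cite{e99}. Cutting a
tree into parts with few boundary edges is due to
Frederickson~\cite{f97}, and drawing a subdivision of a planar graph on
two pages goes back to Bernhart and Kainen~\cite{bk79}.
Lemma~\ref{lem:select} is a standard Helly-type argument in the style of
Aronszajn and Panitchpakdi~\cite{ap56}.

\paragraph{Notation and terminology.}
All constants hidden in the $O$-notation are absolute. The
\emph{diameter} of a set of vertices is measured in the whole graph, not
in the subgraph that it induces. A \emph{walk around} a tree is a
depth-first traversal, which uses every edge twice; in a plane tree it
follows the boundary of the face. A \emph{tree decomposition} of a graph
is a tree whose nodes carry sets of vertices, called \emph{bags}, such
that the ends of each edge share a bag, and the nodes whose bags contain
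a given vertex form a non-empty subtree. It follows that the nodes whose
bags meet a given connected subgraph form a subtree too.

\section{Lower bounds}

\subsection{Unweighted graphs}
Here the bound we need is known.

\begin{theorem}[Bateni et al.~\cite{bdhm07}]\label{thm:bdhm}
  There are unweighted planar graphs with $n$ vertices for which every
  embedding in the Euclidean plane has distortion $\Omega(n^{2/3})$.
\end{theorem}

\subsection{Weighted graphs}
We use the van Kampen--Flores theorem~\cite{m03}: under any continuous
map from $K_5$ to the plane, the images of some two vertex-disjoint edges
intersect. Our graph is a subdivided $K_5$ with one vertex moved to
infinity. The paths that lead there have geometrically growing edges,
like the point set in convex position of Aronov et al.~\cite{a08}.

\begin{theorem}\label{thm:LBweighted}
  $\delta_{\mathrm{w}}(n)=\Omega(n/\log n)$.
\end{theorem}
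\begin{proof}
  Take $K_4$ with vertices $v_1,\dots,v_4$, and replace each edge
  $v_iv_j$ by a path $P_{ij}$ with $m$ edges of length $1/m$. Call this
  graph the \emph{core}. Attach to each $v_i$ a path, its \emph{tail},
  whose vertices lie at distances $t_h=(1+1/m)^h-1$ from $v_i$, for
  $h=0,1,\dots$, ending as soon as $t_h\geq m$. The tail edge that starts
  at distance $t$ has length $(1+t)/m$. The graph is planar and has
  $O(m\log m)$ vertices.

  Suppose that $f$ is non-contracting with distortion $\lambda<m/2$, and
  extend it linearly to the edges. The image of the core lies in the disk
  of radius $2\lambda<m$ around $f(v_1)$, and the ends of the four tails
  lie outside this disk. Join these ends to a common point by curves
  that avoid the disk. We obtain a continuous map of $K_5$, so two
  vertex-disjoint edges of $K_5$ meet. There are two cases.

  If the images of two disjoint paths $P_{ij}$ and $P_{kl}$ meet, then
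  some vertex of the first and some vertex of the second are mapped within
  distance $2\lambda/m<1$. But their distance in the graph is at least~1.

  Otherwise the tail of some $v_i$ meets the image of some $P_{jk}$ with
  $i\notin\{j,k\}$. Let the tail edge involved start at a vertex $u$ at
  distance $t$ from $v_i$. Then $f(u)$ is within distance
  $\lambda(1+t)/m+\lambda/m<1+t$ of the image of a vertex of $P_{jk}$. But
  $u$ has distance at least $1+t$ from $P_{jk}$.

  Hence the distortion is at least $m/2$. Choose $m=\Theta(n/\log n)$,
  and prolong one tail to obtain exactly $n$ vertices.
\end{proof}

\section{A constructive upper bound}\label{sec:upper}

From now on $\|\cdot\|$ is the $L_1$ norm, which affects the distortion
by a factor of at most $\sqrt2$. Throughout this section, $\ell$ and $D$
are positive integers and $G=(V,E)$ is a connected unweighted planar
graph, with
\[
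\ell^2\leq D \qquad\text{and}\qquad |V|\leq \ell D .
\]
We call a set of vertices \emph{small} if it is contained in a connected
subgraph of $G$ with $O(D)$ vertices. Algorithm~\ref{alg} outlines the
construction, and the following subsections explain its steps.

\begin{algorithm}
\caption{\textsc{Embed}($G,\ell,D$)}\label{alg}
\begin{algorithmic}[1]
\REQUIRE A connected unweighted planar graph with at most $\ell D$
  vertices, where $\ell^2\leq D$.
\ENSURE A non-contracting map to the plane with distortion $O(D)$.
\STATE Find $O(\ell)$ well-separated hubs that split $G$ into regions of
  diameter $O(D)$.
\STATE Give each region a tree decomposition with few nodes and small bags.
\STATE Join these trees at the hubs, and draw the result in a square of
  side $O(\ell)$.
\STATE Map $V$ to the drawing so that adjacent vertices are at distance
  $O(1)$.
\STATE Scale by $\Theta(D)$, and spread out the vertices that fall in each
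  cell.
\end{algorithmic}
\end{algorithm}

\subsection{Hubs and regions}

We need the following result.

\begin{lemma}[Klein, Plotkin, and Rao~\cite{kpr93}]\label{lem:kpr}
  Let $Q$ be a planar graph whose edges have non-negative costs with
  sum~$w$, and let $r\geq1$. In polynomial time one can delete edges of
  total cost $O(w/r)$ so that any two vertices that remain connected are
  joined in $Q$ by a path with $O(r)$ edges.
\end{lemma}

\begin{lemma}\label{lem:hubs}
  There is a non-empty set $B\subseteq V$ with $|B|=O(D)$ such that
  \begin{enumerate}
  \item $G[B]$ has $O(\ell)$ components, and any two of them are at
    distance more than $\ell$;
  \item every component of $G-B$ has diameter $O(D)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  If $|V|<\ell$, a single vertex will do. Otherwise, root a spanning tree
  of $G$, and repeatedly cut off the subtree of a lowest vertex whose
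  subtree has at least $\ell$ vertices. Each such subtree has height less
  than~$\ell$. Fewer than $\ell$ vertices remain, and we add them to an
  adjacent subtree. Now $V$ is partitioned into subtrees, each with at
  least $\ell$ vertices and with diameter at most $2\ell$.

  Contracting the subtrees gives a simple planar graph $Q$. Orient its
  edges so that all out-degrees are at most five, and let the cost of an
  edge be the size of the subtree at which it starts. The total cost is at
  most $5\ell D$. Apply Lemma~\ref{lem:kpr} with $r=D/\ell$. Let $B$ be
  the union of the subtrees at which the deleted edges start, or a single
  vertex if no edge is deleted. Then $|B|=O(\ell^2)$, and so $B$ consists
  of $O(\ell)$ subtrees. A path in $G-B$ uses no deleted edge. Its ends
  are therefore joined in $Q$ by a path with $O(r)$ edges, and have
  distance $O(r\ell)=O(D)$ in~$G$. This proves (2).

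  As long as two components of $G[B]$ are at distance at most $\ell$, add
  a shortest path between them to~$B$. Each step adds fewer than $\ell$
  vertices, reduces the number of components, and preserves (2). At the
  end (1) holds, and still $|B|=O(\ell^2)=O(D)$.
\end{proof}

We call the components of $G[B]$ \emph{hubs}. Put two components of $G-B$
in the same group if they are adjacent to exactly the same hubs. A
\emph{region} consists of the vertices of one group together with those of
its adjacent hubs. Every vertex outside $B$ lies in exactly one region, and
every edge of $G$ lies in a hub or in a region. Let $K$ be the bipartite
graph in which each region is joined to the hubs that it contains.

\begin{lemma}\label{lem:regions}
  Every region induces a connected subgraph and has diameter $O(D)$. The
  graph $K$ is connected and planar, and has $O(\ell)$ nodes and edges.
  The sizes of the regions sum to $O(\ell D)$.
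\end{lemma}
\begin{proof}
  Each component in a group has diameter $O(D)$, and is adjacent to every
  hub of its region. There is at least one such hub, and hubs have $O(D)$
  vertices. This gives the first claim.

  We obtain $K$ from $G$ by contracting the hubs and the components of
  $G-B$, and keeping one component from each group. So $K$ is connected and
  planar. Let $h=O(\ell)$ be the number of hubs. At most $h$ regions have
  degree one in $K$. The regions of degree two form the edges of a simple
  planar graph on the hubs, so there are at most $3h$ of them. If $x$
  regions have degree three or more, then $3x\leq2(x+h)$ by the edge bound
  for bipartite planar graphs, so $x\leq2h$. Thus $K$ has $O(\ell)$ nodes,
  and hence $O(\ell)$ edges. The sizes of the regions sum to at most
  $|V|+O(\ell)|B|=O(\ell D)$.
\end{proof}

\subsection{A tree for each region}

A planar graph with a rooted spanning tree has a tree decomposition of
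maximum degree three in which every bag is the union of at most three tree
paths that start at the root~\cite{e99}. (Triangulate the graph, take one
node for each triangle, and join two triangles if they share an edge that
is not in the spanning tree.) We coarsen this decomposition.

\begin{lemma}\label{lem:decomp}
  For every region $W$, the graph $G[W]$ has a tree decomposition $T_W$
  with $O(1+|W|/D)$ nodes, such that every bag is small and contains each
  hub that it meets.
\end{lemma}
\begin{proof}
  Fix $w_0\in W$. A ball of radius $O(D)$ around $w_0$ contains $W$. Take
  the decomposition $T$ described above for the subgraph induced by this
  ball, with a breadth-first tree rooted at $w_0$. Every bag of $T$ is
  connected, contains $w_0$, and has $O(D)$ vertices. Assign each vertex
  of $W$ to one node whose bag contains it. The \emph{load} of a set of
  nodes is the number of vertices assigned to them.

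  Root $T$ and process it from the leaves upwards, cutting the edge above a
  node whenever the remaining subtree of that node has load at least~$D$.
  This makes at most $|W|/D$ cuts, and every part has load $O(D)$.

  Suppose that a part is incident to $j\geq4$ cut edges. The smallest
  subtree of $T$ that contains these edges has $j$ leaves, so it has at
  least two nodes of degree three. Cut an edge on the path between them.
  It has at least two of the $j$ edges on each side, so the sum of
  $\max(j-3,0)$ over all parts drops by one. After at most $2|W|/D$ such
  steps, every part is incident to at most three cut edges.

  Contract each part $\tau$ to a node, whose bag $\beta$ consists of the
  vertices of $W$ that occur in a bag of~$\tau$. This is a tree
  decomposition of $G[W]$. To see that $\beta$ is small, let $Y$ consist
  of $w_0$ and the bags of the at most three nodes of $\tau$ that are
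  incident to a cut edge. Then $Y$ is connected and has $O(D)$ vertices. A
  vertex $w\in\beta\setminus Y$ occurs in no bag outside~$\tau$. Hence it
  is assigned to a node of $\tau$, and all its neighbors in $W$ belong to
  $\beta$. The first fact gives $|\beta\cup Y|=O(D)$. By the second, a path
  in $G[W]$ from $w$ to $w_0$ stays in $\beta$ until it reaches $Y$, so
  $\beta\cup Y$ is connected.

  Finally, add to each bag all the hubs that it meets. Hubs are connected
  and have $O(D)$ vertices in total, so we still have a tree decomposition
  with small bags.
\end{proof}

\subsection{The drawing}

Fix a plane embedding of $K$ and a spanning tree of $K$. Subdivide each
edge that is not in this tree twice, and call the resulting graph $K'$. Of
the three edges that replace a subdivided edge, we call the central one a
\emph{middle edge}. The edges of $K'$ other than the middle edges form a
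spanning tree $T'$, in which the subdivision nodes are leaves.

Walk around $T'$, starting at a hub, and move one unit to the right along
the $x$-axis for every edge traversed. When a hub or a subdivision node is
first visited, place it at the current position. When a region $W$ is first
visited, place the nodes of $T_W$, in preorder from any root, at
consecutive integers, and continue from the last of them. We call the
occupied integers \emph{sites}. By Lemmas~\ref{lem:regions}
and~\ref{lem:decomp}, they lie in an interval $[0,L]$ with $L=O(\ell)$.

The \emph{label} of a site is the node of $K'$ for which it was created.
Sites with the same label are consecutive, and the labels of sites $i$
and~$j$ are at distance at most $|i-j|$ in $K'$. Every site also has a
bag. A node of $T_W$ keeps its bag. A hub $Z$ gets the bag $Z$, and so do
the subdivision nodes on edges of $K$ incident to $Z$. All bags are small.

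An \emph{arc} with \emph{feet} $a\leq b$ is the curve
$y=\min(x-a,b-x)$, $a\leq x\leq b$, or its mirror image below the axis. Its
length is $2(b-a)$. We regard a site as an arc with $a=b$. Draw the edges
of $T'$ and of all trees $T_W$ as arcs above the axis, and the middle edges
as arcs below it. The edge of $K'$ that leaves a region $W$ towards a hub
$Z$ is attached to a node of $T_W$ whose bag contains~$Z$.

Arcs may cross and overlap. The next lemma shows that this does no harm.

\begin{lemma}\label{lem:arcs}
  Let $p$ and $q$ be points on two arcs of the drawing, not necessarily
  distinct. Then the first arc has a foot $i$ and the second has a foot $j$
  such that $d_G(u,v)=O(D)\cdot(1+\|p-q\|)$ for all $u$ in the bag of $i$
  and all $v$ in the bag of $j$.
\end{lemma}
\begin{proof}
  Associate with each node of $K'$ a set of vertices: its region, its hub,
  or, for a subdivision node, its bag. These sets have diameter $O(D)$,
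  those of adjacent nodes intersect, and the bag of a site lies in the set
  of its label. It therefore suffices to find feet $i$ and $j$ that have the
  same label or satisfy $|i-j|\leq\|p-q\|$.

  Let the arc of $p$ have feet $a\leq b$, and that of $q$ feet $c\leq d$.
  For a point $z=(x,y)$ let $\alpha(z)=x-|y|$ and $\omega(z)=x+|y|$. Both
  functions are $1$-Lipschitz, and
  \begin{equation}\label{eq:arc}
    a\leq\alpha(p)\leq\omega(p)\leq b,\qquad
    \text{with } \alpha(p)=a \text{ or } \omega(p)=b .
  \end{equation}
  The same holds for $q$ with $c$ and $d$.

  Suppose first that the arcs are on opposite sides of the axis. By
  \eqref{eq:arc}, the horizontal distance from $p$ to one of its feet is
  $|y_p|$, and similarly for $q$. These two feet are at distance at most
  $|y_p|+|x_p-x_q|+|y_q|=\|p-q\|$.

  Now let the arcs be on the same side. Up to symmetry there are three
  cases. If $b\leq c$, then $c-b\leq x_q-x_p\leq\|p-q\|$. If
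  $a\leq c\leq d\leq b$, then \eqref{eq:arc} gives
  $c-a\leq\alpha(q)-\alpha(p)$ or $b-d\leq\omega(p)-\omega(q)$, and both
  right-hand sides are at most $\|p-q\|$.

  The remaining case is $a<c<b<d$. This cannot happen below the axis. Indeed,
  the middle edges are disjoint curves in the single face of $T'$, and the
  leaves of $T'$ were placed in their order along this face. Above the axis,
  suppose that no foot of the first arc has the same label as a foot of the
  second. Since sites with equal labels are consecutive, the four labels
  are then distinct. So the arcs represent two edges of $T'$ whose ends
  alternate in preorder. This is impossible: a node that comes strictly
  between a parent and its child lies in the subtree of an earlier child,
  and that whole subtree also comes between them. Hence two of the feet
  have the same label.
\end{proof}

\subsection{Mapping the graph to the drawing}

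In the next lemma a tree is a continuous space, in which each edge is a
segment of a given length.

\begin{lemma}\label{lem:select}
  Let $(X,\rho)$ be a finite metric space and $T$ a tree. For each $v\in X$
  let $A_v$ be a non-empty closed connected subset of $T$, and suppose that
  $d_T(A_u,A_v)\leq\lambda\rho(u,v)$ for all $u,v$. Then there are points
  $F(v)\in A_v$ with $d_T(F(u),F(v))\leq\lambda\rho(u,v)$ for all $u,v$.
\end{lemma}
\begin{proof}
  Fix $v$, and for each $u\in X$ consider the subtree of points within
  distance $\lambda\rho(u,v)$ of $A_u$. Any two of these subtrees
  intersect, because
  $d_T(A_u,A_{u'})\leq\lambda\rho(u,v)+\lambda\rho(u',v)$. By the Helly
  property of subtrees they have a common point $F(v)$. It lies in $A_v$,
  since $u=v$ is included. Replacing $A_v$ by $\{F(v)\}$ preserves the
  hypothesis, and we can continue with the next element of $X$.
\end{proof}

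A \emph{cell} is a square $[i,i+1)\times[j,j+1)$ with integers $i$ and $j$.

\begin{lemma}\label{lem:coarse}
  There is a map $F$ from $V$ to a square of side $O(\ell)$ such that
  \begin{enumerate}
  \item $\|F(u)-F(v)\|=O(1)$ for every edge $uv$;
  \item $d_G(u,v)=O(D)\cdot(1+\|F(u)-F(v)\|)$ for all $u,v\in V$;
  \item for every cell there are at most six small sets such that each vertex
    mapped to the cell is within distance $\ell$ of one of them.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Map every vertex of a hub to the site of that hub. Now consider a
  region~$W$. Extend $T_W$ by the paths, with one or three edges each, that
  lead to the hubs of $W$. The resulting tree $T_W^+$, with the bags of its
  sites, is again a tree decomposition of $G[W]$. Give each of its edges the
  length of its arc. Along a path from the root of $T_W$ the sites increase,
  so such a path has length at most $2L$ inside $T_W$. A path from $T_W$ to
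  a hub adds at most $6L$. Thus $T_W^+$ has diameter at most $16L$.

  Let $\rho$ be the shortest-path metric of $G[W]$. For $u\in W$, let $S_u$
  be the subtree of $T_W^+$ spanned by the nodes whose bags contain~$u$. If
  $v$ belongs to a hub, let $A_v$ consist of the node of that hub only. For
  every other $v\in W$ let
  \[
  A_v:=\bigcup\{S_u \mid u\in W,\ \rho(u,v)\leq\ell\}.
  \]
  This set is connected, because a ball of $G[W]$ is connected.

  We claim that $A_u$ and $A_v$ intersect if $\rho(u,v)\leq\ell$. If $v$ is
  not in a hub, then $S_u\subseteq A_v$, and $S_u$ meets $A_u$. The same
  applies with $u$ and $v$ exchanged. If both vertices are in hubs, then
  they are in the same hub by Lemma~\ref{lem:hubs}. This proves the claim.
  If $\rho(u,v)>\ell$, then $A_u$ and $A_v$ are at distance at most
  $16L\leq(16L/\ell)\rho(u,v)$. So Lemma~\ref{lem:select} applies with
  $\lambda=16L/\ell=O(1)$. Let $F(v)$ be the point of the drawing that
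  corresponds to the selected point of $T_W^+$. This agrees with the
  definition of $F$ on the hubs. Since every edge lies in a hub or a
  region, (1) follows.

  By construction, $F(v)$ is a site whose bag contains a vertex within
  distance $\ell$ of $v$, or it lies on an arc for which the bags of both
  feet contain such a vertex. Therefore (2) follows from
  Lemma~\ref{lem:arcs}. For (3), recall from \eqref{eq:arc} that
  $\alpha(F(v))$ or $\omega(F(v))$ is a foot of this arc. On a cell, each of
  $\alpha$ and $\omega$ takes at most three integer values. The bags of the
  sites among these values are the required sets.
\end{proof}

\subsection{Spreading out the vertices}

With Section~\ref{sec:weighted} in mind, we carry out the last step in a
slightly more general setting. Let $H$ be a connected planar graph with two
kinds of edges: \emph{unit} edges, of length~$1$, and \emph{light} edges,
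of total length at most $D$. Suppose that $G$ is obtained from $H$ by
contracting the light edges and discarding loops and parallel edges. We
write $\bar v$ for the vertex of $G$ that corresponds to a vertex $v$
of~$H$. A shortest path in $G$ extends to a path in $H$ that uses each light
edge at most once, so
\begin{equation}\label{eq:light}
  d_H(u,v)\leq d_G(\bar u,\bar v)+D .
\end{equation}
For unweighted graphs the reader may simply take $H=G$.

\begin{lemma}\label{lem:pack}
  Let $\beta\subseteq V$ be small, and let $X$ be the set of vertices $v$ of
  $H$ with $d_G(\bar v,\beta)\leq\ell$. Then $X$ can be mapped to a square of
  side $O(D)$ without contracting $d_H$.
\end{lemma}
\begin{proof}
  We may assume that $\beta$ is connected and has $O(D)$ vertices. Take a
  spanning tree of $G[\beta]$, and extend it by a breadth-first forest of
  depth at most $\ell$ that grows from $\beta$. Replace each edge by a
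  corresponding unit edge of $H$, and each vertex by a spanning tree of light
  edges. This gives a tree on $X$.

  Walk around this tree. Let $\tau(v)$ be the distance walked when $v$ is
  first visited. Let $\sigma(v)$ be the part of that distance that was spent
  on light edges and on the spanning tree of $G[\beta]$. Then
  $\tau(v)\leq2(\ell D+D)\leq4\ell D$ and $\sigma(v)=O(D)$. The tree path from
  $u$ to $v$ is covered by the walk between their first visits, and it has
  at most $2\ell$ edges of the breadth-first forest. Hence
  \[
  d_H(u,v)\leq|\tau(u)-\tau(v)|
  \qquad\text{and}\qquad
  d_H(u,v)\leq|\sigma(u)-\sigma(v)|+2\ell .
  \]
  Cut the walk into pieces of length $D$, and map $v$ to the point
  \[
  \bigl(\,\sigma(v)+2\ell\lfloor\tau(v)/D\rfloor,\ \ \tau(v)\bmod D\,\bigr).
  \]
  If $u$ and $v$ are in the same piece, then their second coordinates differ
  by $|\tau(u)-\tau(v)|$. Otherwise their first coordinates differ by at
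  least $|\sigma(u)-\sigma(v)|+2\ell$, since neither $\sigma$ nor $\tau$
  decreases along the walk. Both coordinates lie between $0$ and
  $O(D)+8\ell^2=O(D)$.
\end{proof}

\begin{theorem}\label{thm:general}
  Let $\ell$ and $D$ be positive integers with $\ell^2\leq D$. Let $H$ be a
  connected planar graph with unit edges and light edges, where the light
  edges have total length at most $D$ and contracting them leaves at most
  $\ell D$ vertices. Then there is a non-contracting map $\varphi$ from the
  vertices of $H$ to a square of side $O(\ell D)$ such that
  $\|\varphi(u)-\varphi(v)\|=O((k+1)D)$ whenever $u$ and $v$ are joined by a
  path with $k$ unit edges and any number of light edges.
\end{theorem}
\begin{proof}
  Let $G$ be the contracted graph, and let $F$ be the map of
  Lemma~\ref{lem:coarse}. For each cell $[i,i+1)\times[j,j+1)$, use
  property~(3) to divide the vertices $v$ of $H$ with $F(\bar v)$ in this cell
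  into six classes, numbered $g=0,\dots,5$. By Lemma~\ref{lem:pack}, each class
  has a non-contracting map to $[0,c_1D]^2$, for a constant $c_1$. Define
  $\varphi$ on class $g$ by translating this map by
  \[
  c_2D\cdot(6i+g,\ j),
  \]
  where $c_2$ is a large constant. The image lies in a square of side
  $O(\ell D)$.

  Two vertices in the same class of the same cell are not contracted. For any
  other pair $u,v$, the two translation vectors are at distance $c_2Dm$ for
  some integer $m\geq1$. The indices of the two cells differ by at most $m$ in
  each coordinate, so $\|F(\bar u)-F(\bar v)\|\leq2m+2$. By property~(2) and
  \eqref{eq:light}, we have $d_H(u,v)\leq c_3Dm$ for a constant $c_3$ that
  does not depend on $c_2$. On the other hand,
  $\|\varphi(u)-\varphi(v)\|\geq c_2Dm-2c_1D$. So $\varphi$ is
  non-contracting if $c_2\geq c_3+2c_1$.

  If $u$ and $v$ are joined by a path with $k$ unit edges, then
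  $\|F(\bar u)-F(\bar v)\|=O(k)$ by property~(1). Therefore
  $\|\varphi(u)-\varphi(v)\|=O((k+1)D)$.
\end{proof}

For an unweighted graph with $n$ vertices, take $\ell=\lceil n^{1/3}\rceil$
and $D=\ell^2$, with no light edges. Every edge is then mapped to a segment
of length $O(D)$. Each step of the construction takes polynomial time. We
arrive at our main result.

\begin{theorem}\label{thm:main}
  Given a connected unweighted planar graph with $n$ vertices, an embedding
  of its shortest-path metric in the plane with distortion $O(n^{2/3})$ can be
  computed in polynomial time.
\end{theorem}

Together with Theorem~\ref{thm:bdhm}, this determines the worst case.

\begin{corollary}
  $\delta(n)=\Theta(n^{2/3})$.
\end{corollary}

\section{Weighted graphs}\label{sec:weighted}

We now allow arbitrary positive edge lengths, and write $|e|$ for the length
of an edge~$e$. The plan is to divide the lengths into ranges of ratio
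$O(n^{1/4})$. We place the divisions at scales where the shorter edges have
small total length, so that they can serve as the light edges of
Theorem~\ref{thm:general}.

\begin{theorem}\label{thm:UBweighted}
  Every connected planar graph $G$ with $n$ vertices and positive edge lengths
  can be embedded in the plane with distortion $O(n/\log n)$.
\end{theorem}
\begin{proof}
  By the $O(n)$ bound for general metrics~\cite{m90}, we may assume that $n$
  is large. Let $D:=\lceil128n/\log_2n\rceil$, and for $s>0$ let
  \[
  \Phi(s):=\sum_{e:\,|e|\leq s}\sqrt{|e|/s}\,.
  \]
  The edges of length at most $s$ have total length at most $s\Phi(s)$. If we
  sum $\Phi(s)$ over all integer powers $s$ of $256$, then each of the at most
  $3n$ edges contributes at most $16/15$. So all but at most $4n/D$ of these
  powers satisfy $\Phi(s)\leq D$. List the powers that do as
  $s_0<s_1<\cdots$, starting with one that is smaller than every edge length.
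  Then
  \[
  256\leq s_i/s_{i-1}\leq256^{1+4n/D}\leq256\,n^{1/4}.
  \]

  Let $G_i$ be the spanning subgraph formed by the edges of length at most
  $s_i$. For a component $C$ of $G_i$ define
  \[
  b_i(C):=2c\sum_{e\in C}\sqrt{|e|\,s_i},
  \]
  where $c$ is an absolute constant specified below. These numbers sum to at
  most $2cDs_i$ over all components of $G_i$. We prove by induction on $i$ that
  $C$ can be mapped to a square of side $b_i(C)$, without contracting $d_G$, so
  that every edge $e$ of $C$ is mapped to a segment of length $O(D|e|)$. The
  hidden constant will not depend on $i$. This proves the theorem, since
  $G_i=G$ for large~$i$.

  For $i=0$ the components are single vertices. Let $i\geq1$, and scale all
  lengths so that $s_{i-1}=1$. Let $C$ be a component of $G_i$, and let
  $w\leq Ds_i$ be the total length of its edges. Let $C_1,\dots,C_k$ be the
  components of $G_{i-1}$ contained in $C$. Write $b_j:=b_{i-1}(C_j)$, and pick a
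  vertex $r_j$ in each $C_j$. Call an edge of $C$ \emph{new} if it is longer
  than~1.

  We first find a non-contracting map $\varphi$ from $\{r_1,\dots,r_k\}$ to a
  square of side $cw$ such that
  \begin{equation}\label{eq:new}
    \|\varphi(r_j)-\varphi(r_h)\|=O(D|e|)
    \quad\text{for every new edge $e$ between $C_j$ and $C_h$.}
  \end{equation}
  If $w\leq D$, walk around a spanning tree of $C$ and place each $r_j$ on a
  line, at the distance walked until its first visit. This uses a segment of
  length at most $2w\leq2D$. If $w>D$, replace every new edge $e$ by a path of
  $\lceil|e|\rceil\leq2|e|$ unit edges, which decreases no distance. Declare the
  other edges light. They have total length at most $\Phi(1)\leq D$, and
  contracting them leaves at most $1+2w$ vertices. Let
  $\ell:=\lceil(1+2w)/D\rceil$. Then $\ell D\leq4w$, and $\ell=O(n^{1/4})$, so
  that $\ell^2\leq D$ for large $n$. Theorem~\ref{thm:general} now gives
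  $\varphi$. In both cases the side of the square is at most $cw$ for an absolute
  constant $c$.

  Number the components so that the $x$-coordinates of
  $\varphi(r_1),\dots,\varphi(r_k)$ do not decrease. By induction, $C_j$ is mapped
  to a square of side $b_j$. Translate this square so that its lower left corner
  is at
  \[
  \varphi(r_j)+\bigl(8(b_1+\dots+b_{j-1})+4b_j,\ 0\bigr).
  \]
  For $j\neq h$, the corners of the two squares are at distance at least
  $d_G(r_j,r_h)+4b_j+4b_h$. Each vertex of $C_j$ is mapped within distance $2b_j$ of
  its corner. It is also within distance $2b_j$ of $r_j$ in $G$, because the map of
  $C_j$ is non-contracting. So for $u\in C_j$ and $v\in C_h$ the images are at
  distance at least
  \[
  d_G(r_j,r_h)+2b_j+2b_h\geq d_G(u,v).
  \]

  The edges of each $C_j$ are only translated. For a new edge $e$, the distance
  between the images of its ends is $O(D|e|)+O(\sum_jb_j)$ by \eqref{eq:new}. This
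  is $O(D|e|)$, since $\sum_jb_j\leq2cD$ and $|e|>1$. Finally, the image of $C$
  lies in a square of side $cw+8\sum_jb_j$. We have $cw\leq b_i(C)/2$, and
  $\sum_jb_j\leq b_i(C)/16$ because $s_i\geq256$. So the side is at most $b_i(C)$,
  which completes the induction.
\end{proof}

Theorems~\ref{thm:LBweighted} and~\ref{thm:UBweighted} give the following.

\begin{corollary}
  $\delta_{\mathrm{w}}(n)=\Theta(n/\log n)$.
\end{corollary}

\section{Open problems}

We have determined the worst-case distortion of planar graph metrics in the
plane, both with and without edge lengths. Our constants are large, and we have
made no attempt to optimize them or the running time.

For unweighted graphs the exponent is $1/2$ in the outerplanar case and $2/3$ in
general. It would be interesting to know its value for planar graphs of bounded
treewidth, and in particular for series-parallel graphs.

In Theorem~\ref{thm:UBweighted}, $n$ counts all vertices of the graph. If we only
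have to embed $n$ chosen vertices of an arbitrarily large planar graph, the
worst-case distortion lies between $\Omega(n/\log n)$ and $O(n)$. Which of these is
correct?

Finally, one can ask the same questions in $\Reals^d$ for $d\geq3$. There the
topological obstruction of Theorem~\ref{thm:LBweighted} disappears, while a star
still requires distortion $\Omega(n^{1/d})$. Can every unweighted planar graph be
embedded with this distortion?

\end{document}
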